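\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\nm}[1]{\mathit{#1}}
\newcommand{\Spec}{\nm{Spec}}
\newcommand{\Impl}{\nm{Impl}}
\newcommand{\STOP}{\nm{STOP}}
\newcommand{\DIV}{\nm{DIV}}
\newcommand{\Ev}{\nm{Ev}}
\newcommand{\tp}{\nm{top}}
\newcommand{\res}{\nm{res}}
\newcommand{\menus}{\nm{menus}}
\newcommand{\tr}{\nm{tr}}
\newcommand{\go}{\nm{go}}
\newcommand{\Run}{\nm{Run}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\mFD}{\mathsf{FD}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hT}{\hat{T}}
\newcommand{\ext}{\mathbin{\Box}}
\newcommand{\Ext}{\mathop{\Box}\nolimits}
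\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\dv}{\mathord{\Uparrow}}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}

\title{Optimal thresholds for type reduction\\ of systems with replicated components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Type reduction verifies a symmetric CSP system with arbitrarily many nodes by
keeping $B$ node identities and merging all the others. Mazur and Lowe proved
it sound in the traces and stable failures models, for a restricted class of
specifications, once $B$ reaches a threshold that grows with the
specification.

We show that in the traces model $B=1$ suffices for their entire class, even
for systems, such as rings, whose symmetries are merely transitive. This
follows from one theorem that also covers the stable failures and
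failures/divergences models, and that gives a bound, possibly infinite, with
no assumption of normality and no restriction on equality tests. For normal
specifications without equality tests the bound is exactly the least
threshold, in all three models. In the traces model the least threshold
remains computable when normality is weakened to bounded memory.

Finally, we show that no such exact answer is possible in general. The least
threshold is not computable for arbitrary specifications without equality
tests, nor, in the stable failures model, for Mazur and Lowe's own class.
\end{abstract}

\section{Introduction}

A network of similar nodes is naturally modelled as a CSP process $\Impl(t)$,
where $t$ is the type of node identities. Given a specification $\Spec(t)$,
one wants to establish $\Spec(T)\sqsubseteq\Impl(T)$ for every instantiation
$T=\{0,\dots,n-1\}$ of~$t$. A finite abstraction of all these systems must
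have a finite alphabet, so it has to confuse some identities.

\begin{defi}[\cite{ML}]
Let $\#T>B$ and $\hT=\{0,\dots,B\}$. The \emph{$B$-collapsing function}
$\phi:T\to\hT$ is given by $\phi(v)=\min(v,B)$.
\end{defi}

Counter abstraction~\cite{Mazur,ML14} can establish that $\phi(\Impl(T))$
refines $\Spec(\hT)$ for all large~$T$ at once. To finish the verification one
needs the implication
\begin{equation}\label{eq:goal}
\Spec(\hT)\sqsubseteq\phi(\Impl(T))
\quad\Longrightarrow\quad
\Spec(T)\sqsubseteq\Impl(T).
\end{equation}
Every retained identity enlarges the abstraction, so $B$ should be as small as
possible.

Mazur and Lowe~\cite[Theorems 6.5 and 6.13]{ML} prove (\ref{eq:goal}) for
fully symmetric implementations, and for specifications that satisfy a
normality condition, \textbf{SeqNorm}, and a condition on equality tests,
\textbf{RevPosConjEqT}. In the traces model they need
$B\ge\nm{Thresh}_{\mathrm T}$, which counts the output positions of an event.
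In the stable failures model they need $B\ge\nm{Thresh}$, which also counts
all the inputs and output variables available in a state. There the
specification must in addition be divergence-free, have finite alphabets, and
never combine a nondeterministic selection over~$t$ with an input in one
prefix. They leave the failures/divergences model open.

Our aim is to find the least~$B$. The results are as follows.
\begin{enumerate}[(1)]
\item To every sequential, data independent specification with guarded
recursion we attach a number $\theta\in\mathbb N\cup\{\infty\}$ in each of the
three models, and prove (\ref{eq:goal}) for $B\ge\theta$
(Theorem~\ref{thm:main}). On the classes of~\cite{ML}, $\theta$ never exceeds
the earlier thresholds, and in the traces model it is at most~$1$
(Corollary~\ref{cor:normal}).
\item For normal specifications without equality tests, every $B<\theta$ is
unsound, so $\theta$ is optimal for each individual specification
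(Theorem~\ref{thm:exact}).
\item In the traces model the least threshold is computable for a larger class
of specifications without equality tests, those of bounded memory
(Theorem~\ref{thm:memory}).
\item If either hypothesis of (2) is removed, the least threshold is not
computable (Theorem~\ref{thm:undec}).
\end{enumerate}

Section~\ref{sec:csp} fixes the language and its models,
Section~\ref{sec:cond} defines the conditions on processes, and
Section~\ref{sec:os} describes the semantics of specifications. The theorems
are in Section~\ref{sec:theory}. Section~\ref{sec:concl} discusses automation
and related work. Two supporting propositions are proved in the appendix.

\section{Introduction to CSP}\label{sec:csp}

We follow~\cite{Roscoe}. An \emph{event} over~$T$ has the form
$\ell.v_1\dots v_k$ with $v_i\in T$. Its \emph{label}~$\ell$ consists of the
channel and all data not of type~$t$, and determines the number~$k$ of
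\emph{fields}. A function $f:T\to U$ acts on events field by field, and hence
on sequences and sets of events.

An \emph{implementation} over~$T$ is any labelled transition system (LTS)
whose actions are events over~$T$ or the internal action~$\tau$. We write
$f(\Impl)$ for the result of renaming its events by~$f$.

\subsection{Syntax}

\emph{Terms}~$P$, \emph{choice terms}~$C$ and \emph{prefixes}~$\alpha$ are
given by
\begin{align*}
P &::= C \mid \ite{\nm{cond}}{P}{P},\\
C &::= \STOP\mid\DIV\mid\alpha\mid C\ext C\mid C\triangleright C\mid
  \textstyle\bigsqcap_{i\in I}C_i,\\
\alpha &::= \Lambda\,\S_1x_1\dots\S_kx_k\to(P_\ell)_{\ell\in\Lambda}.
\end{align*}
Here $\STOP$ is deadlock, $\DIV$ is divergence, and the three operators are
external, sliding and internal choice, with $I\neq\emptyset$. All variables
have type~$t$, and $\nm{cond}$ is a conjunction of equations between
variables.

In a prefix, the environment picks a label~$\ell$ from the non-empty
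set~$\Lambda$, and the process continues as~$P_\ell$. Each $\S_i$ is $?$
(input), $\$$ (nondeterministic selection) or $!$ (output). The first two
range over the whole type and bind~$x_i$, which then occurs in no other field
of the prefix. We write $\Lambda_\alpha$ and $P_{\alpha,\ell}$ for the parts
of~$\alpha$, and $\#?(\alpha)$ and $\#!(\alpha)$ for its numbers of input and
output fields. A singleton $\Lambda$ is written as its only member.

Recursion is assumed guarded, and we identify a recursive definition with its
unfolding. Thus a term may be an infinite tree, provided that every infinite
branch passes through infinitely many prefixes. A \emph{specification} is a
closed term. It is \emph{finite} if it unfolds from finitely many finite
equations, which may have parameters of type~$t$.

This language expresses the processes satisfying the condition \textbf{Seq}
of~\cite{ML}, with guarded recursion. An input of a type other than~$t$
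becomes a set~$\Lambda$, a selection over such a type becomes an internal
choice, and tests on such data are evaluated. Boolean guards on~$t$ are
expressed by nested conditionals, and conditionals are distributed out of
choices. These last two steps are not needed for processes satisfying
\textbf{SeqNorm} and \textbf{RevPosConjEqT}.

\subsection{Denotational models and refinement}

We treat the traces, stable failures and failures/divergences models together,
writing $\M\in\{\mT,\mF,\mFD\}$. A \emph{behaviour} is a pair $b=(\tr,o)$,
where $\tr$ is a finite sequence of events and $o$ is $\bullet$, $\dv$ or a
set of events. For an LTS~$L$:
\begin{itemize}
\item $\sem L_\mT$ consists of the pairs $(\tr,\bullet)$ with $\tr$ a trace
of~$L$;
\item $\sem L_\mF$ also contains $(\tr,A)$ whenever $\tr$ can lead to a stable
state (one with no $\tau$-transition) whose initial events all lie in~$A$;
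\item $\sem L_\mFD$ contains $\sem L_\mF$, and every $(\tr,o)$ such that $L$
can perform infinitely many consecutive $\tau$'s after some initial segment
of~$\tr$.
\end{itemize}
So $(\tr,A)$ is the failure whose refusal is the complement of~$A$, and the
usual refinement $L\sqsubseteq_\M L'$ means
$\sem{L'}_\M\subseteq\sem L_\M$. We omit $\M$ when it is fixed. Functions act
on behaviours, fixing $\bullet$ and~$\dv$. Directly from the definitions,
\begin{equation}\label{eq:rename}
b\in\sem L\quad\Longrightarrow\quad f(b)\in\sem{f(L)}.
\end{equation}

\subsection{Example}\label{sec:example}

Suppose that a protocol repeatedly proposes a group of $k\ge1$ nodes and must
then confirm the same group:
\[
\nm{Echo}_k=\nm{propose}\,\$x_1\dots\$x_k\to
\nm{confirm}\,!x_1\dots!x_k\to\nm{Echo}_k .
\]
Both thresholds of~\cite{ML} equal~$k$. We shall see that the least threshold
is~$1$ in all three models.

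\section{Conditions on processes}\label{sec:cond}

\subsection{Normality}

Let $\tp(C)$ be the set of occurrences of prefixes in~$C$ that are not beneath
another prefix.

\begin{defi}
A specification is \emph{normal} if, for each of its choice subterms~$C$,
distinct members of $\tp(C)$ have disjoint sets of labels. A prefix~$\alpha$
is \emph{mixed} if it has a $\$$-field, and either $\#?(\alpha)>0$ or
$\#\Lambda_\alpha>1$.
\end{defi}

\textbf{SeqNorm} implies normality, since it requires disjoint channels.
Condition~(iii) of \cite[Theorem 6.13]{ML} excludes mixed prefixes.

\subsection{Type symmetry}

\begin{defi}
A \emph{symmetry} of an implementation $\Impl$ over~$T$ is a permutation~$\pi$
of~$T$ with $\pi(\sem\Impl)=\sem\Impl$. We call $\Impl$ \emph{symmetric} if
every permutation is a symmetry.
\end{defi}

Every instance of a process satisfying \textbf{TypeSym}~\cite{ML} is
symmetric.

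\subsection{Equality tests}

An \emph{environment}~$\Gamma$ over~$T$ assigns values in~$T$ to the free
variables of a term~$P$. We write $\sem P\Gamma$ for the behaviours of the
resulting process over~$T$.

\begin{defi}
A specification is \emph{test-free} if it has no conditionals. The conditional
$\ite{\nm{cond}}PQ$ is \emph{monotone on~$U$} if
$\sem P\Gamma\subseteq\sem Q\Gamma$ for every $\Gamma$ over~$U$ that satisfies
$\nm{cond}$. It is \emph{monotone} if this holds for every type~$U$.
\end{defi}

\textbf{RevPosConjEqT} asks for the same inclusion for every conditional and
\emph{all} environments. It is strictly stronger: the conditional
$\ite{x=y}{c!x\to\STOP}{c!y\to\STOP}$ violates it, but is monotone.

\section{Operational semantics}\label{sec:os}

Let $\res(P,\Gamma)$ be the choice term reached by evaluating the outermost
conditionals of~$P$ in~$\Gamma$. For a prefix~$\alpha$, let
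$\Ev(\alpha,\Gamma)$ be the set of events that have a label in
$\Lambda_\alpha$ and carry $\Gamma(x)$ in each field~$!x$. For such an
event~$e$, let $\Gamma\oplus_\alpha e$ be $\Gamma$ updated with the values
that $e$ gives to the variables bound by~$\alpha$. An \emph{offer} of~$\alpha$
is a subset of $\Ev(\alpha,\Gamma)$ obtained by fixing the values of all the
$\$$-fields. A set~$A$ \emph{satisfies} $\alpha$ in~$\Gamma$ if it includes an
offer.

A \emph{menu} of~$C$ is a set of prefixes that can be on offer in a stable
state:
\begin{align*}
&\menus(\STOP)=\{\emptyset\},\qquad \menus(\DIV)=\emptyset,\qquad
 \menus(\alpha)=\{\{\alpha\}\},\\
&\menus(C\ext D)=\{X\cup Y\mid X\in\menus(C),\ Y\in\menus(D)\},\\
&\menus(C\triangleright D)=\menus(D),\qquad
 \textstyle\menus(\bigsqcap_iC_i)=\bigcup_i\menus(C_i).
\end{align*}
Call $C$ \emph{divergent} if it contains $\DIV$ outside all prefixes. By
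induction, every menu is finite, and every $C$ has a menu or is divergent.

Grouping the internal steps of the standard rules gives the following LTS for
$\Spec(T)$, which has the standard behaviours in all three models. Its
\emph{main states} are pairs $(C,\Gamma)$, starting from $(\Spec,\emptyset)$.
The state $(C,\Gamma)$ has
\begin{itemize}
\item for each $\alpha\in\tp(C)$ and each $e\in\Ev(\alpha,\Gamma)$, with
label~$\ell$, an $e$-transition to $(\res(P_{\alpha,\ell},\Gamma'),\Gamma')$,
where $\Gamma'=\Gamma\oplus_\alpha e$;
\item a $\tau$-loop, if $C$ is divergent;
\item for each menu, and each choice of one offer for every prefix in it, a
$\tau$-transition to a stable state, which has just those transitions of the
first kind that belong to the chosen prefixes and offers.
\end{itemize}
Main states are never stable. We can read the behaviours off this description.

\begin{lem}\label{lem:sem}
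Let $C=\res(P,\Gamma)$. Then $\sem P\Gamma=\sem C\Gamma$. If $\M=\mFD$ and $C$
is divergent, this set contains every behaviour. Otherwise:
\begin{enumerate}[\upshape(i)]
\item it contains $(\seq{},\bullet)$ but not $(\seq{},\dv)$;
\item it contains $(\seq{},A)$ if and only if $\M\ne\mT$ and $A$ satisfies
every prefix of some menu of~$C$;
\item it contains $(\seq e\tr,o)$, where $e$ has label~$\ell$, if and only if
some $\alpha\in\tp(C)$ has $e\in\Ev(\alpha,\Gamma)$ and
$(\tr,o)\in\sem{P_{\alpha,\ell}}(\Gamma\oplus_\alpha e)$.\qed
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:sim}
Suppose that $\Spec$ is test-free. If $\Spec(T)$ can reach $(C,\Gamma)$
on~$\tr$, then $\Spec(\hT)$ can reach $(C,\phi\Gamma)$ on~$\phi(\tr)$.
Moreover, $\Spec(\hT)\sqsubseteq\phi(\Spec(T))$.
\end{lem}

\begin{proof}
Being surjective, $\phi$ maps $\Ev(\alpha,\Gamma)$ onto
$\Ev(\alpha,\phi\Gamma)$, and maps each offer onto an offer. Also
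$\phi(\Gamma\oplus_\alpha e)=\phi\Gamma\oplus_\alpha\phi(e)$. Hence $\phi$
maps transitions to transitions, and maps a stable state with initial
events~$A$ to one with initial events~$\phi(A)$.
\end{proof}

\section{Type reduction theory}\label{sec:theory}

\begin{defi}
Fix $\Spec$ and a model. We call $B$ \emph{sound at~$T$}, where $\#T>B$, if
(\ref{eq:goal}) holds for every symmetric implementation over~$T$. A
number~$n$ is a \emph{threshold} if every $B\ge n$ is sound at every $T$ with
$\#T>B$. We say that $B$ \emph{fails} if it is unsound at all sufficiently
large~$T$.
\end{defi}

A function $f:T\to U$ \emph{isolates} $Z\subseteq T$ if $f(v)=f(z)$ implies
$v=z$ for all $v\in T$ and $z\in Z$. A \emph{$B$-view} is a function
$\phi\circ\pi$, where $\pi$ is a permutation of~$T$. It isolates the $B$
values in $\pi^{-1}\{0,\dots,B-1\}$ and merges the rest.

\begin{lem}\label{lem:traces}
In the traces model, $B$ is sound at~$T$ if and only if, for every non-trace
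$\tr$ of $\Spec(T)$, there is a $B$-view~$f$ such that $f(\tr)$ is a non-trace
of $\Spec(\hT)$.
\end{lem}

\begin{proof}
If $\tr$ is a trace of a symmetric $\Impl$, then every $f(\tr)$ is a trace of
$\phi(\Impl)$. This gives sufficiency. For necessity, use the implementation
whose traces are the initial segments of the sequences $\pi(\tr)$.
\end{proof}

\subsection{Threshold results for all three models}

A process violates the refusals of~$C$ by leaving some prefix of every menu
unsatisfied. The next definition counts the identities needed to observe this.

\begin{defi}
The \emph{weight} of a prefix~$\alpha$ of $\Spec$ is $\infty$ if $\alpha$ is
mixed. Otherwise it is $\#?(\alpha)$ if $\Spec$ is normal, and
$\#?(\alpha)+\#!(\alpha)$ if not. A \emph{blocker} of~$C$ is a minimal subset
of $\tp(C)$ that meets every menu. Its weight is the sum of the weights of its
members. For $\M\ne\mT$, let $\nm{width}(C)$ be the supremum of the weights of
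the blockers of~$C$, with $\sup\emptyset=0$. For $\M=\mT$, let
$\nm{width}(C)=0$.
\end{defi}

\begin{defi}\label{def:theta}
Let $\nm{out}(\alpha)=\min(1,\#!(\alpha))$. Let $\nu(P,\Gamma)$ be the number
of non-monotone conditionals whose ``else'' branch is taken in computing
$\res(P,\Gamma)$. Then $\theta=\theta_\M$ is the least function from subterms
of $\Spec$ to $\mathbb N\cup\{\infty\}$ such that
\begin{align}
\theta(P)&=\sup_\Gamma\,\bigl(\nu(P,\Gamma)+\theta(\res(P,\Gamma))\bigr),
\label{eq:thetaP}\\
\theta(C)&=\max\Bigl(\nm{width}(C),\ \sup_\ell
 \sum_{\substack{\alpha\in\tp(C)\\ \ell\in\Lambda_\alpha}}
 \max\bigl(\nm{out}(\alpha),\theta(P_{\alpha,\ell})\bigr)\Bigr),
\label{eq:thetaC}
\end{align}
except that $\theta(C)=0$ when $\M=\mFD$ and $C$ is divergent. Here $\Gamma$
ranges over environments over all types.
\end{defi}

The right-hand sides are order-preserving in~$\theta$, so the least solution
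exists.

Call $(\tr,A)$ \emph{tight} for $P$ and~$\Gamma$ if
$(\tr\seq e,\bullet)\in\sem P\Gamma$ for all $e\in A$. Behaviours of the forms
$(\tr,\bullet)$ and $(\tr,\dv)$ always count as tight. The key fact is that a
forbidden behaviour stays forbidden as long as $\theta$ well-chosen identities
are isolated.

\begin{prop}\label{prop:isolate}
Let $P$ be a subterm of $\Spec$ with $\theta(P)<\infty$, let $\Gamma$ be an
environment over~$T$, and let $b\notin\sem P\Gamma$ be a behaviour over~$T$.
If $\Spec$ is normal, suppose also that $b$ is tight. Then there is
$Z\subseteq T$ with $\#Z\le\theta(P)$ such that $f(b)\notin\sem P(f\Gamma)$
for every $f:T\to U$ that isolates~$Z$.
\end{prop}

The proof is an induction on the length of the trace, and is given in
Appendix~\ref{app:isolate}. We can now prove our main theorem.

\begin{thm}[Extendibility of refinement]\label{thm:main}
Let $\M\in\{\mT,\mF,\mFD\}$. Suppose that
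\begin{enumerate}[\upshape(i)]
\item $\Spec$ is a specification and $\theta_\M(\Spec)\le B<\#T$; and
\item $\Impl$ is an implementation over~$T$, and every $Z\subseteq T$ with
$\#Z\le\theta_\M(\Spec)$ is mapped into $\{0,\dots,B-1\}$ by some symmetry of
$\Impl$.
\end{enumerate}
If $\Spec(\hT)\sqsubseteq_\M\phi(\Impl)$, then $\Spec(T)\sqsubseteq_\M\Impl$.
In particular, $\theta_\M(\Spec)$ is a threshold whenever it is finite.
\end{thm}

\begin{proof}
Suppose that $\Spec(T)\not\sqsubseteq\Impl$. We first find a tight behaviour
$b\in\sem\Impl\setminus\sem{\Spec(T)}$. If this difference has a member of the
form $(\tr,\bullet)$ or $(\tr,\dv)$, take that one. Otherwise it has a member
$(\tr,A')$. This does not arise from a divergence of $\Impl$, for then
$(\tr,\dv)$, and with it $(\tr,A')$, would belong to $\sem{\Spec(T)}$. So
$\tr$ leads $\Impl$ to a stable state whose set of initial events is some
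$A\subseteq A'$. Then $b=(\tr,A)$ also lies in the difference. It is tight,
since for $e\in A$ the behaviour $(\tr\seq e,\bullet)$ belongs to $\sem\Impl$
and hence to $\sem{\Spec(T)}$.

Take $Z$ from Proposition~\ref{prop:isolate}, and a symmetry~$\pi$ that maps
$Z$ into $\{0,\dots,B-1\}$. Then $f=\phi\circ\pi$ isolates~$Z$, so
$f(b)\notin\sem{\Spec(\hT)}$. But $\pi(b)\in\sem\Impl$, so
$f(b)\in\sem{\phi(\Impl)}$ by~(\ref{eq:rename}). Hence
$\Spec(\hT)\not\sqsubseteq\phi(\Impl)$.
\end{proof}

For normal specifications with monotone conditionals, $\theta$ has a closed
form. The \emph{relevant} choice terms are those reached from $\Spec$ by zero
or more steps from $C$ to some $\res(P_{\alpha,\ell},\Gamma)$ with
$\alpha\in\tp(C)$. When $\M=\mFD$ we require that no term on the way,
including the first and last, is divergent.

\begin{cor}\label{cor:normal}
Suppose that $\Spec$ is normal and all its conditionals are monotone.
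\begin{enumerate}[\upshape(i)]
\item $\theta(\Spec)$ is the supremum of the numbers $\nm{width}(C)$ and
$\nm{out}(\alpha)$, for $C$ relevant and $\alpha\in\tp(C)$.
\item In the traces model, $1$ is a threshold. Indeed, (\ref{eq:goal}) holds
for $B\ge1$ whenever the symmetries of the implementation act transitively
on~$T$.
\item Under the hypotheses of Theorems 6.5 and 6.13 of~\cite{ML},
respectively, $\theta_\mT(\Spec)\le\min(1,\nm{Thresh}_{\mathrm T})$ and
$\theta_\mF(\Spec)\le\nm{Thresh}$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $\nu=0$, and each sum in (\ref{eq:thetaC}) has at most one term. This
gives~(i), and (ii) follows by Theorem~\ref{thm:main}. For~(iii), an output in
a relevant term forces $1\le\nm{Thresh}_{\mathrm T}\le\nm{Thresh}$. With no
mixed prefixes, $\nm{width}(C)$ is at most the total number of input fields in
$\tp(C)$, and all of these are counted together in $\nm{Thresh}$.
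\end{proof}

\begin{example}
Both prefixes of $\nm{Echo}_k$ (Section~\ref{sec:example}) have weight~$0$, so
$\theta=1$ in every model. An external choice of $m$ prefixes $c_i?x\to\STOP$
has $\theta_\mF=1$, and their internal choice has $\theta_\mF=m$, while
$\nm{Thresh}=m$ for both. A ring is not symmetric, and so lies
outside~\cite{ML}. Its rotations act transitively, however, so
Theorem~\ref{thm:main} applies to it whenever $\theta\le1$.
\end{example}

The next example shows that the term~$\nu$ in (\ref{eq:thetaP}) and the sum in
(\ref{eq:thetaC}) are both needed.

\begin{example}\label{ex:sharp}
Let $H$ always offer every event with label $\nm{pair}$, $\nm{fst}$, $\nm{snd}$
or $\nm{ok}$. Put $E_0=N_0=\STOP$ and
\begin{align*}
E_{m+1}&=\nm{pair}?x?y\to\ite{x=y}{H}{E_m},\\
N_{m+1}&=\nm{fst}?x\to(\nm{snd}!x\to H\ \sqcap\ \nm{snd}?y\to N_m).
\end{align*}
Define $E_\infty$ and $N_\infty$ by the corresponding recursions. Then $E_m$
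is normal, $N_m$ is test-free, and both have $\theta_\mT=m$. Each allows
$\nm{ok}$ only after a pair of equal values. For $B<m$, present $B+1$ pairs
made of $2B+2$ different values, followed by $\nm{ok}$. This is not a trace.
Every $B$-view merges one of the pairs, and so turns it into a trace. By
Lemma~\ref{lem:traces}, every $B<m$ fails.
\end{example}

\subsection{Optimal thresholds for normal specifications}

\begin{thm}[Optimality]\label{thm:exact}
Let $\Spec$ be normal and test-free, and let $\M\in\{\mT,\mF,\mFD\}$.
\begin{enumerate}[\upshape(i)]
\item If $\theta_\M(\Spec)\le B<\#T$, then the two refinements in
(\ref{eq:goal}) are equivalent for symmetric implementations.
\item If $B<\theta_\M(\Spec)$, then $B$ is unsound at every $T$ with
$\#T\ge2B+2$.
\end{enumerate}
Thus $\theta_\M(\Spec)$ is the least threshold if it is finite, and otherwise
there is no threshold.
\end{thm}

\begin{proof}
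One direction of (i) is Theorem~\ref{thm:main}. The other follows from
Lemma~\ref{lem:sim}, since renaming preserves refinement.

For (ii), Corollary~\ref{cor:normal}(i) gives a relevant~$C$ that has either a
prefix $\alpha\in\tp(C)$ with $\nm{out}(\alpha)>B$, or width greater than~$B$.
Choose a trace~$\tr$ that follows the steps witnessing relevance, and let
$(C,\Gamma)$ be the state it reaches. By normality and
Lemma~\ref{lem:sem}(iii),
\begin{equation}\label{eq:after}
(\tr\,\tr',o)\in\sem{\Spec(T)}\iff(\tr',o)\in\sem C\Gamma .
\end{equation}
We obtain $\Impl$ by adding transitions to the LTS of $\Spec(T)$. The
additions will be invariant under permutations, so $\Impl$ will be symmetric.

\emph{Case 1: $\nm{out}(\alpha)>B$.} Then $B=0$. At every main state with
term~$C$, allow $\alpha$ to be performed with arbitrary values in its output
fields. Since $\phi$ is constant, it maps the new transitions to transitions
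of $\Spec(\hT)$. So $\Spec(\hT)\sqsubseteq\phi(\Impl)$, as in
Lemma~\ref{lem:sim}. Since $\#T\ge2$, $\Impl$ can perform $\alpha$ after~$\tr$
with a wrong output, which $\Spec(T)$ forbids by (\ref{eq:after}) and
normality.

\emph{Case 2: $\M\ne\mT$ and $C$ has a blocker~$K$ of weight greater
than~$B$.} We construct sets $A_\alpha\subseteq\Ev(\alpha,\Gamma)$, for
$\alpha\in K$, such that
\begin{enumerate}[(a)]
\item no $A_\alpha$ satisfies $\alpha$ in~$\Gamma$; and
\item for every $B$-view~$f$, some $f(A_\alpha)$ satisfies $\alpha$
in~$f\Gamma$.
\end{enumerate}
Given $f$, write $O=f^{-1}(B)$. As $\#T\ge2B+2$, the set~$O$ contains both an
even and an odd number.

Suppose first that $K$ has no mixed prefix. Its members without $\$$-fields
then have at least $B+1$ input fields in total. For each such member choose
$e_\alpha\in\Ev(\alpha,\Gamma)$, in such a way that these input fields carry
at least $B+1$ different values, and put
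$A_\alpha=\Ev(\alpha,\Gamma)\setminus\{e_\alpha\}$. For the other members put
$A_\alpha=\emptyset$. Then (a) holds. Given~$f$, some $e_\alpha$ has an input
value in~$O$. Replacing it by another element of~$O$ gives an event of
$A_\alpha$ with the same image as~$e_\alpha$. So
$f(A_\alpha)=\Ev(\alpha,f\Gamma)$, which proves~(b).

Suppose instead that $\alpha\in K$ is mixed. Put $A_\beta=\emptyset$ for the
other $\beta\in K$, and let $u(e)$ be the value in the first $\$$-field of
$e\in\Ev(\alpha,\Gamma)$. If $\alpha$ has an input field, let $A_\alpha$
consist of the events~$e$ whose first input value is not~$u(e)$. If it has
none, choose distinct $\ell_0,\ell_1\in\Lambda_\alpha$, and let $A_\alpha$
consist of the events~$e$ whose label is not $\ell_{u(e)\bmod2}$. Every offer
loses an event, so (a) holds. Any $e\in\Ev(\alpha,\Gamma)$ with $u(e)\in O$
can be moved into $A_\alpha$ by changing $u(e)$ within~$O$, which does not
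change $f(e)$. So $f(A_\alpha)$ includes the offer whose $\$$-fields all
equal~$B$, which proves~(b).

Let $A$ be the union of the sets $A_\alpha$ for $\alpha\in K$ and the sets
$\Ev(\beta,\Gamma)$ for $\beta\in\tp(C)\setminus K$. For each
permutation~$\pi$, add a $\tau$-transition from $(C,\pi\Gamma)$ to a new
stable state, which has those transitions of $(C,\pi\Gamma)$ whose events lie
in $\pi(A)$. Then $(\tr,A)\in\sem\Impl$. By (a) and normality, $A$ satisfies
no member of~$K$, so $(\tr,A)\notin\sem{\Spec(T)}$ by~(\ref{eq:after}).

It remains to show that $\Spec(\hT)\sqsubseteq\phi(\Impl)$. The traces that
lead to each main state are unchanged, and so are the divergences. By
Lemma~\ref{lem:sim} we therefore need only consider the new stable states, and
show that $(\seq{},f(A))\in\sem C(f\Gamma)$ for each $f=\phi\circ\pi$. Take
$\alpha$ as in~(b). By minimality of~$K$, some menu meets $K$ only
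in~$\alpha$. The set $f(A)$ satisfies $\alpha$ and every prefix of $\tp(C)$
outside~$K$, so it satisfies all of this menu.
\end{proof}

The construction for mixed prefixes generalises Examples 6.17 and 6.18
of~\cite{ML}. It identifies exactly when their condition~(iii) is needed: for
$\M\ne\mT$, a finite, normal, test-free specification has a threshold if and
only if no blocker of a relevant term contains a mixed prefix.

\subsection{Optimal thresholds without normality}

Without normality, $\theta$ may be infinite although a threshold exists. For
example,
\[
X=\nm{in}?x?y\to(c!x\to X\ \sqcap\ c!y\to X)
\]
has $\theta_\mT=\infty$, yet a wrong value on~$c$ is exposed by isolating that
one value. We now give an algorithm that finds the least traces threshold in
such cases.

Let $\Spec$ be test-free and let $s=\ell_1\dots\ell_n$ be a sequence of
labels. A \emph{field of~$s$} is a position $i\le n$ together with a field
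of~$\ell_i$. A \emph{path} for~$s$ is a sequence $\alpha_1\dots\alpha_n$ with
$\ell_i\in\Lambda_{\alpha_i}$, $\alpha_1\in\tp(\Spec)$ and
$\alpha_{i+1}\in\tp(P_{\alpha_i,\ell_i})$. Let $\nm{Live}(s)$ be the set of
fields at which some path for~$s$ binds a variable that is free in the term
$P_{\alpha_n,\ell_n}$ it reaches.

\begin{defi}
$\Spec$ has \emph{bounded memory} if $\#\nm{Live}(s)$ is bounded over all~$s$.
\end{defi}

A finite normal specification has bounded memory, since each $s$ has at most
one path. So does a finite specification whose equations have no parameters,
since each variable then lives for a bounded number of events.

\begin{thm}\label{thm:memory}
There is an algorithm that, given a finite, test-free specification of bounded
memory, decides whether it has a threshold in the traces model, and if so
computes the least one.
\end{thm}

\begin{proof}
A path imposes an equation between each of its output fields and the field at
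which the variable being output was bound. By Lemma~\ref{lem:sem}, a sequence
of events is a trace if and only if it satisfies all the equations of some
path for its labels. For a non-trace~$\tr$, say that $Z$ \emph{refutes}~$\tr$
if every such path has an equation that fails in~$\tr$ and has one of its two
values in~$Z$. Let $\nm{cost}(\tr)$ be the least size of a refuting set.

Let $f$ be a $B$-view, retaining the set~$Z$ of $B$ values. An equation fails
in $f(\tr)$ exactly when it fails in~$\tr$ and has a value in~$Z$. So $f(\tr)$
is a non-trace exactly when $Z$ refutes~$\tr$. By Lemma~\ref{lem:traces}, the
least threshold is the supremum of $\nm{cost}$ over all non-traces over all
types, and there is none if this supremum is infinite.

Let $W_i$ consist of $\nm{Live}(\ell_1\dots\ell_{i-1})$ and the fields of the
$i$th event, numbered in order of occurrence. Every equation imposed at the
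$i$th event lies within~$W_i$, and
$\nm{Live}(\ell_1\dots\ell_i)\subseteq W_i$. The \emph{code} of~$\tr$ is the
word whose $i$th letter is $\ell_i$ together with the partition of $W_i$ by
equality of values. Sequences using a label that is not in $\Spec$ have
cost~$0$, so we ignore them, and codes are then words over a finite alphabet.

Call a block of the $i$th partition \emph{new} if it contains no field of an
earlier event. Let $\tr^*$ be the sequence built from the code of~$\tr$ by
giving each new block a previously unused value. By induction on its length,
$\tr^*$ has the same code as~$\tr$, and $\tr=g(\tr^*)$ for some function~$g$.
The same equations fail in both. So if $Z$ refutes $\tr^*$, then $g(Z)$
refutes~$\tr$, and $\nm{cost}(\tr)\le\nm{cost}(\tr^*)$. It therefore suffices
to take the supremum over sequences of the form~$\tr^*$.

We build a nondeterministic weighted automaton that reads a code and
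guesses~$Z$. After reading labels~$s$, its state records
\begin{enumerate}[(a)]
\item the set of terms reached by paths for~$s$, each with the map from its
free variables to $\nm{Live}(s)$, up to renaming of variables;
\item the partition of $\nm{Live}(s)$, and which of its blocks are marked; and
\item which members of (a) are reached by a path with no failed equation
involving a marked block.
\end{enumerate}
On each letter it checks that the partition agrees with~(b), chooses which new
blocks to mark, pays $1$ for each, and updates its state. The update needs
only the fields in~$W_i$. A state is accepting if (c) is empty. Since $\Spec$
is finite and has bounded memory, there are finitely many reachable states,
and they can be enumerated. The automaton accepts exactly the codes of
non-traces. Its accepting runs on the code of~$\tr$ correspond to the sets of
values of $\tr^*$ that refute~$\tr^*$, so their least weight is
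$\nm{cost}(\tr^*)$.

By Hashiguchi's theorem~\cite{Hashiguchi}, it is decidable whether the least
weight of an accepting run of a finite automaton with weights in $\mathbb N$
is bounded over all accepted words. (The theorem is usually stated for weights
$0$ and~$1$; replacing positive weights by~$1$ does not affect boundedness.)
If it is bounded, try $k=0,1,\dots$ until the regular language of words with
an accepting run of weight at most~$k$ is the whole accepted language.
\end{proof}

\subsection{Undecidability results}

One would like to compute the least threshold of every finite specification,
or at least of every one treated in~\cite{ML}. We show that neither can be
done.

A \emph{two-counter machine}~$\mathcal C$ has finitely many control states and
a finite set~$\Delta$ of transitions. Each transition increments a counter,
decrements a positive counter, or requires a counter to be zero. The machine
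\emph{halts} if it can reach its final state from its initial state with both
counters initially zero. Halting is undecidable~\cite{Minsky}.

Let $R$ be the regular language of words
$(r,a_1)\dots(r,a_n)(\delta_1,b_1)\dots(\delta_m,b_m)$, with
$a_i,b_j\in\{0,1\}$ and $\delta_j\in\Delta$, such that
\begin{itemize}
\item $n\ge3$ and exactly one $a_i$ equals~$1$;
\item $\delta_1\dots\delta_m$ is a path from the initial to the final control
state; and
\item a token starting on place~$0$ can obey the following rules. An increment
of counter $c\in\{1,2\}$ with bit~$1$ moves it from place~$0$ to place~$c$. A
decrement of~$c$ with bit~$1$ moves it from place~$c$ to place~$0$. At every
zero test of~$c$, whatever the bit, it is not on place~$c$. It makes no other
moves.
\end{itemize}
Let $\bar R$ be $R$ with the two bits exchanged. We regard $r$ and the members
of~$\Delta$ as channels with one field. For a sequence~$u$ of events on these
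channels, let $u[d]$ be the result of replacing the value~$d$ by~$1$ and every
other value by~$0$. The following lemma adapts the simulation of counter
machines by class automata~\cite{BL}.

\begin{lem}\label{lem:machine}
\begin{enumerate}[\upshape(i)]
\item Suppose that $D$ contains every value in~$u$, that $\#D\ge3$, and that
$u[d]\in R\cup\bar R$ for all $d\in D$. Then $\mathcal C$ halts.
\item If $\mathcal C$ halts, then for all sufficiently large~$T$ there is a
sequence~$u$ over~$T$, containing every value of~$T$, with $u[d]\in R$ for all
$d\in T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every $d\in D$ occurs on channel~$r$. If $u[d]\in\bar R$, then $d$
occupies all but one of the events on~$r$, leaving no room for two further
values. So $u[d]\in R$ for every $d\in D$. Run one token for each~$d$. Each
increment or decrement moves exactly one token, so the numbers of tokens on
places $1$ and~$2$ are the counter values of a halting computation.

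(ii) List $T$ on channel~$r$, and follow a halting computation. Name a token
on place~$0$ at each increment, a token on place~$c$ at each decrement of~$c$,
and any token at each zero test.
\end{proof}

This lemma lets us place any specification behind a gate that an
implementation can pass, in every view, only if $\mathcal C$ halts.

\begin{prop}\label{prop:gate}
Given $\mathcal C$ and a finite specification~$G$ without $\DIV$, one can
construct a finite specification $\Spec_{\mathcal C,G}$ such that, in each
model:
\begin{enumerate}[\upshape(i)]
\item outside its copies of~$G$, it satisfies \textbf{SeqNorm} and
\textbf{RevPosConjEqT}, has no $\$$-field and no $\DIV$, and, if $G$ is
normal, its relevant terms have width at most~$1$;
\item if $\mathcal C$ does not halt, then $B=1$ is sound at every $T$ with
$\#T>1$;
\item if $\mathcal C$ halts, then every $B$ that fails for~$G$ fails for
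$\Spec_{\mathcal C,G}$.
\end{enumerate}
\end{prop}

The construction and proof are in Appendix~\ref{app:gate}.

\begin{thm}[Undecidability]\label{thm:undec}
The following problems about finite specifications are undecidable.
\begin{enumerate}[\upshape(i)]
\item Is $1$ a threshold in~$\mF$, for a specification that satisfies all the
hypotheses of \cite[Theorem 6.13]{ML} and has $\theta=2$? The same holds
for~$\mFD$.
\item Is $1$ a threshold in~$\mT$, for a test-free specification for which $2$
is a threshold?
\item Does every $B$ fail? This is undecidable in~$\mT$ for normal
specifications, in~$\mT$ for specifications with monotone conditionals, and
in~$\mF$ for specifications with both properties.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Take $G=(c?x\to\STOP)\sqcap(d?x\to\STOP)$. It has width~$2$, so $B=1$
fails for~$G$ by Theorem~\ref{thm:exact}. By Proposition~\ref{prop:gate}(i)
and Corollary~\ref{cor:normal}(i), $\Spec_{\mathcal C,G}$ meets the stated
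conditions, so $2$ is a threshold for it. By Proposition~\ref{prop:gate}(ii)
and~(iii), $1$ is a threshold if and only if $\mathcal C$ does not halt.

(ii) Call $u$ an \emph{instance} if it arises from a word of~$R$ by
substituting one value for~$0$ and one value for~$1$. A test-free process can
generate the instances. It runs a finite automaton for~$R$ and chooses each
letter $(\ell,b)$ internally. It performs $\ell?x_b$ the first time it uses
the bit~$b$, and $\ell!x_b$ thereafter. In an accepting state it may perform
the event $\go$ and stop. Let $\Spec$ be the internal choice between this
process and one that allows every sequence on the channels $\{r\}\cup\Delta$.

We apply Lemma~\ref{lem:traces}. Only non-traces $u\seq\go$, with $u$ on these
channels, need attention, because the others are excluded by their labels
alone. Let $D$ be the set of values in~$u$. If $\#D\le2$, then for $B\ge1$
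some $B$-view~$f$ is injective on~$D$, and $f(u)$ is not an instance. If
$\#D\ge3$, then for $B\ge2$ some $B$-view leaves at least three values in~$u$,
and again $f(u)$ is not an instance. So $2$ is a threshold.

Now let $B=1$ and $\#D\ge3$. The view that retains $d\in D$ turns $u$ into an
instance if and only if $u[d]\in R\cup\bar R$. If $\mathcal C$ does not halt,
this is false for some~$d$ by Lemma~\ref{lem:machine}(i), so $1$ is a
threshold. If $\mathcal C$ halts, the sequence from
Lemma~\ref{lem:machine}(ii) shows that $B=1$ fails.

(iii) Take for $G$, respectively, $E_\infty$, $N_\infty$ and
$c\$x?y\to\STOP$. Every $B$ fails for~$G$, by Example~\ref{ex:sharp} and
Theorem~\ref{thm:exact}. By Proposition~\ref{prop:gate},
$\Spec_{\mathcal C,G}$ lies in the stated class, and every $B$ fails for it if
and only if $\mathcal C$ halts.
\end{proof}

\section{Conclusions}\label{sec:concl}

For the specifications of~\cite{ML}, one retained identity is enough to
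preserve a violation of traces refinement. Further identities are needed only
to witness refused inputs, and divergences need none of their own. For normal,
test-free specifications this count is exact. Outside that class $\theta$ is
only an upper bound, and Theorem~\ref{thm:undec} shows that no computable
bound is exact in general.

\subsection{Automation}

In~\cite{ML}, \textbf{RevPosConjEqT} quantifies over all types and is left for
the user to prove. The proof of Proposition~\ref{prop:isolate} uses
monotonicity only on the codomain of~$f$. So Theorem~\ref{thm:main} remains
true if, in Definition~\ref{def:theta}, ``monotone'' is read as ``monotone
on~$\hT$''. For a finite specification and a given~$B$, this amounts to
finitely many finite-state refinement checks. One can then decide whether
$\theta\le B$ by iterating (\ref{eq:thetaP}) and (\ref{eq:thetaC}) from zero,
with values capped at $B+1$. The hypothesis on the specification can therefore
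be checked automatically. An abstraction of $\phi(\Impl(T))$ must still be
supplied separately.

\subsection{Related work}

The closest work is~\cite{ML}, with the accompanying thesis~\cite{Mazur}. The
problem, the collapsing functions and the idea of comparing the two branches
of a conditional all come from there. We know of no later improvement of its
thresholds. Counter abstraction~\cite{ML14} and view abstraction~\cite{Lowe}
address the complementary task of abstracting the implementation.

Exposing a wrong output by singling out one value is a classical idea in data
independence~\cite{Wolper}. It underlies the results of Lazi\'c and Roscoe in
which a two-element type suffices for normal specifications without equality
tests~\cite{Lazic},~\cite[Section 15.2]{Roscoe}. Those results need a data
independent implementation, which rules out networks indexed by~$t$.
McMillan~\cite{McMillan} combines symmetry with the merging of all but a few
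values, chosen by a case split.

Minimal hitting sets of acceptances, of which our blockers are a symbolic
form, are used in CSP testing~\cite{PHC}. Test-free specifications are close
to positive register automata~\cite{FMU}. The token encoding of counters comes
from class automata~\cite{BL}; what is new in Proposition~\ref{prop:gate} is
that it can be carried out within \textbf{SeqNorm} and \textbf{RevPosConjEqT}.

\subsection{Future work}

For arbitrary finite, test-free specifications we have shown that the least
threshold is not computable. We have not settled whether the \emph{existence}
of a threshold is decidable for them. It would also be useful to extend
Theorem~\ref{thm:memory} to the two failures models.

\appendix
\section{Proofs for Section~\ref{sec:theory}}

\subsection{Proof of Proposition~\ref{prop:isolate}}\label{app:isolate}

Write $b=(\tr,o)$. We use induction on the length of~$\tr$. For each length we
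treat choice terms first, and then arbitrary terms.

\paragraph{Choice terms.}
Let $P=C$. As $b\notin\sem C\Gamma$, we are not in the case where $\M=\mFD$
and $C$ is divergent. So (\ref{eq:thetaC}) holds, and clauses (i)--(iii) of
Lemma~\ref{lem:sem} apply to~$C$ in every environment.

\emph{Case 1: $\tr=\seq{}$.} Then $o\ne\bullet$. If $o=\dv$ or $\M=\mT$, take
$Z=\emptyset$. Otherwise $o$ is a set~$A$, and the prefixes not satisfied
by~$A$ meet every menu. They include a blocker~$K$. (If $\tp(C)$ is infinite,
this follows from Zorn's lemma, because menus are finite.) As
$\theta(C)<\infty$, no member of~$K$ is mixed.

If $\alpha\in K$ has no $\$$-field, its only offer is $\Ev(\alpha,\Gamma)$.
Choose $e_\alpha\in\Ev(\alpha,\Gamma)\setminus A$, and put the values of its
input fields into~$Z$. If $\Spec$ is not normal, also put $\Gamma(x)$ into~$Z$
for every output~$!x$ of every $\alpha\in K$. Then $\#Z$ is at most the weight
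of~$K$, and so at most $\theta(C)$.

Let $f$ isolate~$Z$, and let $\alpha\in K$. We claim that
\begin{equation}\label{eq:reflect}
e\in A\ \text{ and }\ f(e)\in\Ev(\alpha,f\Gamma)
\quad\Longrightarrow\quad e\in\Ev(\alpha,\Gamma).
\end{equation}
The label of such an~$e$ is in $\Lambda_\alpha$. If $\Spec$ is normal,
tightness gives $e\in\Ev(\beta,\Gamma)$ for some $\beta\in\tp(C)$, and
normality gives $\beta=\alpha$. If $\Spec$ is not normal, the value~$v$ of~$e$
in a field~$!x$ has $f(v)=f(\Gamma(x))$ with $\Gamma(x)\in Z$, so
$v=\Gamma(x)$. This proves~(\ref{eq:reflect}).

Suppose that $\alpha$ has a $\$$-field. As it is not mixed, its offers are the
singleton subsets of $\Ev(\alpha,\Gamma)$, so $A$ is disjoint from
$\Ev(\alpha,\Gamma)$. By (\ref{eq:reflect}), $f(A)$ is disjoint from
$\Ev(\alpha,f\Gamma)$.

Suppose that $\alpha$ has no $\$$-field, and that $f(e)=f(e_\alpha)$ for some
$e\in A$. Then $e$ and $e_\alpha$ have the same label. They agree on the
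outputs by~(\ref{eq:reflect}), and on the inputs because $f$ isolates~$Z$. So
$e_\alpha=e\in A$, a contradiction. Hence
$f(e_\alpha)\in\Ev(\alpha,f\Gamma)\setminus f(A)$.

In both cases $f(A)$ does not satisfy $\alpha$ in~$f\Gamma$. Since $K$ meets
every menu, $f(b)\notin\sem C(f\Gamma)$.

\emph{Case 2: $\tr=\seq e\tr'$, where $e$ has label~$\ell$.} For each
$\alpha\in\tp(C)$ with $\ell\in\Lambda_\alpha$ we choose a set~$Z_\alpha$.

If $e\notin\Ev(\alpha,\Gamma)$, then $e$ carries a value $v\ne\Gamma(x)$ in
some field~$!x$. Put $Z_\alpha=\{v\}$. If $f$ isolates $\{v\}$, then
$f(v)\ne f(\Gamma(x))$, so $f(e)\notin\Ev(\alpha,f\Gamma)$.

If $e\in\Ev(\alpha,\Gamma)$, then
$(\tr',o)\notin\sem{P_{\alpha,\ell}}(\Gamma\oplus_\alpha e)$. When $\Spec$ is
normal, $\alpha$ is the only prefix in $\tp(C)$ with label~$\ell$, so
$(\tr',o)$ is tight for this term and environment by Lemma~\ref{lem:sem}(iii).
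Take $Z_\alpha$ from the inductive hypothesis. If $f$ isolates~$Z_\alpha$,
then $f(\tr',o)\notin\sem{P_{\alpha,\ell}}(f\Gamma\oplus_\alpha f(e))$.

In both cases
$\#Z_\alpha\le\max(\nm{out}(\alpha),\theta(P_{\alpha,\ell}))$. Let $Z$ be the
union of the~$Z_\alpha$. Then $\#Z\le\theta(C)$ by~(\ref{eq:thetaC}), and
Lemma~\ref{lem:sem}(iii) gives $f(b)\notin\sem C(f\Gamma)$ whenever $f$
isolates~$Z$.

\paragraph{Conditionals.}
Let $P=P_0,P_1,\dots,P_m=C$ be the terms visited in computing
$C=\res(P,\Gamma)$. Since $\sem P\Gamma=\sem C\Gamma$, the previous part gives
a set for~$C$ of size at most $\theta(C)$. For each non-monotone $P_i$ whose
guard is false in~$\Gamma$, choose a false equation $x=y$ of that guard, and
add $\Gamma(x)$ to the set. The resulting set~$Z$ has $\#Z\le\theta(P)$
by~(\ref{eq:thetaP}).

Let $f:T\to U$ isolate~$Z$. We show that
$\sem{P_i}(f\Gamma)\subseteq\sem{P_{i+1}}(f\Gamma)$ for $i<m$. If the guard
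of~$P_i$ has the same truth value in $\Gamma$ and $f\Gamma$, the two sets are
equal. Otherwise it is false in~$\Gamma$ and true in~$f\Gamma$, because $f$
preserves equations. By the choice of~$Z$, the conditional~$P_i$ is then
monotone. In $f\Gamma$ it behaves as its ``then'' branch, and $P_{i+1}$ is its
``else'' branch, so the inclusion follows from monotonicity on~$U$.

Hence $\sem P(f\Gamma)\subseteq\sem C(f\Gamma)$, and the latter set does not
contain $f(b)$.\qed

\subsection{Proof of Proposition~\ref{prop:gate}}\label{app:gate}

Let $s$ and $p$ be new channels with one field, let $\go$ be a new event, and
put $\Theta=\{p,r\}\cup\Delta$. Take a complete deterministic automaton for
the language $(\{p\}\times\{0,1\})^*(R\cup\bar R)$. We may assume that its
initial state~$q_0$ loops on both letters $(p,b)$, and that it has a rejecting
sink~$\bot$. Write $q\cdot(\ell,b)$ for its transition function. Let
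$\nm{Exit}_q$ be $\go\to G$ if $q$ is accepting, and $\STOP$ otherwise. Define
\begin{align*}
\Spec_{\mathcal C,G}&=s?x\to s!x\to\nm{Wait}(x),\\
\nm{Wait}(x)&=\STOP\sqcap
 \bigl(p?v\to\ite{v=x}{\nm{Wait}(x)}{\Run_{q_0}(x,v)}\bigr),\\
\Run_q(x,y)&=\STOP\sqcap\bigl(\nm{Exit}_q\ext
 \Ext_{\ell\in\Theta}\ \ell?v\to\nm{Step}_{q,\ell}(x,y,v)\bigr),\\
\nm{Any}&=\STOP\sqcap\bigl((\go\to G)\ext
 \Ext_{\ell\in\Theta}\ \ell?v\to\nm{Any}\bigr),
\end{align*}
where $\nm{Step}_{q,\ell}(x,y,v)$ abbreviates
\begin{align*}
\mathsf{if}\ v=x\ &\mathsf{then}\
 \bigl(\ite{v=y}{\Run_\bot(x,y)}{\Run_{q\cdot(\ell,0)}(x,y)}\bigr)\\
&\mathsf{else}\
 \bigl(\ite{v=y}{\Run_{q\cdot(\ell,1)}(x,y)}{\nm{Any}}\bigr).
\end{align*}
Thus the process waits for a second value, reads the two values as bits, and
stops checking if it sees a third.

\paragraph{Part (i).}
The conditions on channels, $\$$-fields and $\DIV$ hold by inspection. The
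first two prefixes have widths at most $1$ and~$0$. Each of $\nm{Wait}$,
$\Run_q$ and $\nm{Any}$ has the empty menu, and hence width~$0$. It remains to
show that every ``then'' branch refines its ``else'' branch for \emph{all}
values of $x$, $y$ and~$v$.

Until $\go$ occurs, $\Run_q$ and $\nm{Any}$ allow every sequence over~$\Theta$
and every refusal. After $\go$, all the processes behave as~$G$. So it is
enough to compare the sets $\nm{Go}(P)$ of sequences~$w$ over~$\Theta$ such
that $w\seq\go$ is a trace of~$P$. The set $\nm{Go}(\nm{Any})$ contains
every~$w$. The set $\nm{Go}(\Run_q(x,y))$ contains every $w$ with a value
outside $\{x,y\}$, and for $q=\bot$ it contains nothing else. Therefore
\[
\nm{Go}(\Run_\bot(x,y))\subseteq\nm{Go}(\Run_q(x,y))\subseteq
\nm{Go}(\nm{Any})\qquad\text{for all }q .
\]
This deals with the two inner conditionals of $\nm{Step}$. For the outer one,
use the first inclusion if $v=y$ and the second if $v\ne y$.

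For the conditional in $\nm{Wait}$, let $w\in\nm{Go}(\nm{Wait}(x))$. Then
$w=\seq{p.x}^k\seq{p.y}w'$, with $y\ne x$ and
$w'\in\nm{Go}(\Run_{q_0}(x,y))$. If $y\ne v$, then $w$ has a value outside
$\{x,v\}$. If $y=v$, then $\Run_{q_0}(x,v)$ returns to itself on
$\seq{p.x}^k\seq{p.y}$. In both cases $w\in\nm{Go}(\Run_{q_0}(x,v))$, as
required.

\paragraph{Part (ii).}
Let $B=1$. If $\#T=2$, then $\phi$ is the identity, so assume $\#T\ge3$. Let
$\Impl$ be symmetric, with $\Spec_{\mathcal C,G}(\hT)\sqsubseteq\phi(\Impl)$.
If $\M=\mFD$, this implies that $\Impl$ is divergence-free.

Suppose that $\Impl$ has a trace $\tr\seq\go$, with no $\go$ in~$\tr$. For
each $d\in T$, the view that retains~$d$ maps it to a trace of
$\Spec_{\mathcal C,G}(\{0,1\})$. Over $\{0,1\}$ the process $\nm{Any}$ is
unreachable, and $\Run_q(x,y)$ is reached only with $\{x,y\}=\{0,1\}$, when it
simulates the automaton. So if $u$ is the part of~$\tr$ after its last event
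on~$p$, then $u[d]\in R\cup\bar R$ for all $d\in T$. By
Lemma~\ref{lem:machine}(i), $\mathcal C$ halts, contrary to assumption.

So $\Impl$ never performs $\go$. The specifications $\Spec_{\mathcal C,G}$ and
$\Spec_{\mathcal C,\STOP}$ agree on behaviours whose traces do not contain
$\go$. We may therefore replace the former by the latter on both sides
of~(\ref{eq:goal}). The latter has $\theta\le1$, by part~(i) and
Corollary~\ref{cor:normal}(i), so Theorem~\ref{thm:main} completes the
argument.

\paragraph{Part (iii).}
The implementation $s?x\to s?y\to\STOP$ shows that $B=0$ always fails. Suppose
that $B\ge1$ fails for~$G$, and let $T=\{0,\dots,n-1\}$ be sufficiently large.
Choose a symmetric~$J$ with $G(\hT)\sqsubseteq\phi(J)$ and
$G(T)\not\sqsubseteq J$. Take $u$ from Lemma~\ref{lem:machine}(ii), and put
$w=\seq{p.0,\dots,p.(n-1)}\,u$. Let $\Impl$ perform $s?x$ and $s!x$, choose a
permutation~$\pi$ internally, perform $\pi(w)\seq\go$, and then behave as~$J$.
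This process is symmetric. It does not refine $\Spec_{\mathcal C,G}(T)$, which
behaves as $G(T)$ after $\go$.

We claim that $f(w)\in\nm{Go}(\nm{Wait}(x))$ for every $B$-view~$f$ and every
$x\in\hT$. The events of $f(w)$ on~$p$ carry all the values of~$\hT$. If
$B\ge2$, they lead to $\nm{Any}$. If $B=1$, they lead to $\Run_{q_0}(x,y)$
with $\{x,y\}=\{0,1\}$. This process reads $f(u)$ as $u[d]$ or as $u[d]$ with
its bits exchanged, where $d$ is the value retained by~$f$. The automaton
accepts both, which proves the claim.

The first two steps of $\phi(\Impl)$ agree with those of
$\Spec_{\mathcal C,G}(\hT)$. From then until $\go$, the specification allows
the events of $\phi(\Impl)$, by the claim, and allows every refusal. After
$\go$ we have $G(\hT)\sqsubseteq\phi(J)$. Hence
$\Spec_{\mathcal C,G}(\hT)\sqsubseteq\phi(\Impl)$, and $B$ is unsound
at~$T$.\qed

\end{document}
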